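\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\BT}{BT}
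\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{PD-torsion and the crystalline Dieudonné functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
(PD-torsion et foncteur de Dieudonné cristallin) Pour une $\F_p$-algèbre excellente, l'absence de $p$-torsion dans les PD-enveloppes et la pleine fidélité du foncteur de Dieudonné cristallin caractérisent chacune les intersections complètes locales. Dans le cas $F$-fini, ce foncteur est une équivalence exactement sur les intersections complètes locales réduites. Sur une base générale, il n'est pas fidèle.

\medskip
We prove that an excellent $\F_p$-algebra whose PD-envelopes are $p$-torsion-free is a local complete intersection. Every other singularity produces torsion in $H^0_{\crys}$.

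We deduce that the crystalline Dieudonné functor over such a ring is fully faithful only for local complete intersections, which is the converse of a theorem of de Jong and Messing. Over an $F$-finite Noetherian ring, we show that it is an equivalence if and only if the ring is a reduced local complete intersection.

We also show that over general $\F_p$-algebras the functor is not faithful, and that the animated PD-envelope of a quasiregular pair need not be static.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the problem and state the results. We then explain the ideas behind the proofs and fix the notation.

\subsection{Background and main results}

Fix a prime $p$ and an $\F_p$-algebra $R$. The crystalline invariants of $R$ are computed from the $p$-completed PD-envelope $\widehat D$ of a surjection onto $R$ from a polynomial $\Z_{(p)}$-algebra. For an excellent local complete intersection (lci), the ring $\widehat D$ is $p$-torsion-free \cite{dJM}, and the classical theory behaves well. It agrees with derived de Rham cohomology: this is due to Bhatt \cite{Bha12} in the syntomic case, and to Mao \cite{Mao}, by means of animated PD-envelopes, in the quasisyntomic case. On the other hand, Berthelot and Ogus \cite[(A.2)]{BO83} found a nonzero torsion class in $H^0_{\crys}$ of $\F_p[x,y]/(x,y)^2$. One would like to know where the boundary between the two kinds of behavior lies.

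The question has a classical counterpart. Grothendieck \cite{Gro} introduced the contravariant functor
\[ \DD_R\colon \BT(R)\longrightarrow \DC(R) \]
from $p$-divisible groups to Dieudonné crystals. It factors through the category $\DF(R)$ of Dieudonné crystals with an admissible filtration. His problem \cite[p.~108, Problème~1]{Gro}, in the formulation of \cite[Rem.~1.12]{Lau}, is whether $\DD_R$ is fully faithful with essential image $\DF(R)$. The following is known; see also \cite{dJ98}.
\begin{itemize}
\item The functor $\DD_R$ is an equivalence if $R$ locally has a $p$-basis, for instance if $R$ is smooth over a field. This is \cite[Thm.~1.9]{Lau}, which builds on work of Gabber, Berthelot--Messing \cite{BM} and de Jong \cite{dJ95}.
\item It is fully faithful if $R$ is an excellent lci (de Jong--Messing \cite{dJM}). If $R$ is an $F$-finite lci, then Grothendieck's problem has a positive answer (Lau \cite[Cor.~1.8]{Lau}). Anschütz and Le Bras \cite{ALB} treat quasisyntomic rings.
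\item It is not full for the ring of Berthelot and Ogus.
\item It is faithful, and full up to isogeny, if $R$ is $F$-finite and the kernel of Frobenius is nilpotent \cite[Cor.~1.6]{Lau}. This extends results of \cite{dJ95} and of Scholze--Weinstein \cite{SW}.
\end{itemize}
Over arbitrary bases, $p$-divisible groups are now classified by other means \cite{GM,HL}. Those results do not determine the range of validity of Grothendieck's functor. Our first theorem does so, by showing that the Berthelot--Ogus phenomenon occurs at every singularity which is not lci.

\begin{theorem}[Theorems \ref{thm:lci} and \ref{thm:ff}]\label{thm:A}
Let $R$ be an excellent $\F_p$-algebra. The following conditions are equivalent.
\begin{enumerate}
\item The ring $R$ is a local complete intersection.
\item The completed PD-envelope $\widehat D$ is $p$-torsion-free.
\item The group $H^0_{\crys}(R/\Z_p)$ is $p$-torsion-free.
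\item The map $R\Gamma_{\crys}(R/\Z_p)\otimes^{\LL}_{\Z_p}\F_p\to R\Gamma_{\crys}(R/\F_p)$ is an equivalence.
\item The functor $\DD_R$ is fully faithful.
\end{enumerate}
If $R$ is $F$-finite, they are also equivalent to:
\begin{enumerate}
\item[(6)] The functor $\BT(R)\to\DF(R)$ is an anti-equivalence.
\end{enumerate}
\end{theorem}

That (1) implies the other conditions is known \cite{dJM,BdJ,Lau}. The new statement is that each of them implies (1). No other restriction on the singularities helps: for example, all the conditions fail for the cone over the twisted cubic, which is normal, Cohen--Macaulay and toric. Theorem~\ref{thm:A} also identifies, among excellent rings, the class of PD-torsion-free rings studied in \cite[\S4]{Lau}.

Next, we determine when Dieudonné crystals without further structure classify $p$-divisible groups.

\begin{theorem}[Theorem \ref{thm:equiv}]\label{thm:B}
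Let $R$ be an $F$-finite Noetherian $\F_p$-algebra. Then $\DD_R\colon\BT(R)\to\DC(R)$ is an anti-equivalence if and only if $R$ is a reduced local complete intersection.
\end{theorem}

Thus de Jong's equivalence extends from smooth varieties to all reduced lci varieties, and to no other affine scheme of finite type over a perfect field. The ``if'' part combines Lau's theorem with the fact, proved here, that admissibility is automatic over a reduced lci.

Over Noetherian rings, $\DD_R$ is always faithful, by rigidity. In general even this fails.

\begin{theorem}[Theorem \ref{thm:unfaithful}]\label{thm:C}
Every $\F_p$-algebra $R_0$ admits a universally injective map to a semiperfect ring $R$ with $A_{\crys}(R)=W(R)$. If $R_0$ is not reduced, then $\Hom_R(\Q_p/\Z_p,\mu_{p^\infty})$ is nonzero and is annihilated by $\DD_R$.
\end{theorem}

Consequently the finiteness hypothesis cannot be removed from \cite[Thm.~A]{SW}, nor from Lau's classification by divided Dieudonné crystals. The latter point is left open in \cite[Rem.~1.11]{Lau}.

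Finally, Mao asks in \cite[\S3.4]{Mao} whether the animated PD-envelope of a quasiregular pair is always static. Proposition~\ref{prop:mao} gives a negative answer.

\subsection{Main techniques}

The main implication is $(2)\Rightarrow(1)$ in Theorem~\ref{thm:A}. Two difficulties arise. The ring $R$ need not lift modulo $p^2$, so its syzygies do not directly give torsion elements. Moreover, it is hard to show that a given element of a PD-envelope is nonzero. We reduce to $R=Q/I$, where $Q$ is a power series ring and $R$ is lci away from the closed point, and we distinguish two cases.

If $R$ is Artinian, we count generators. A torsion-free envelope would be a union of fractional ideals in a regular ring, and these need too few generators to account for the closed fiber of the envelope.

If $\dim R>0$, we choose a curve through the closed point. Along the curve, one minimal generator of $I$ becomes redundant. We take a $q$-th root of the corresponding syzygy, lift it, raise it back to the $q$-th power, multiply by divided powers, and divide by $q$. The result is a torsion element. We detect it by a divided derivative with respect to the redundant generator, followed by a coefficient functional at the generic point of the curve. The denominators of this functional are bounded independently of $q$, which gives a contradiction for $q\gg0$.

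For Theorem~\ref{thm:C}, we start from Koblitz's example of an ideal without divided powers \cite[\S3]{BO78}. It supplies one nilpotent element whose lifts have vanishing $p$-th power in all PD-thickenings of characteristic $p$. Since the coordinate ring of a finite group scheme is self-injective, this single example can be imposed on all Witt vectors killed by a power of Frobenius without losing injectivity.

\subsection{Structure of article}

Section~\ref{sec:prep} collects formal properties of PD-envelopes. Section~\ref{sec:torsion} constructs the torsion. Section~\ref{sec:dieudonne} completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:unfaithful} proves Theorem~\ref{thm:C} and is independent of the two preceding sections. The appendix concerns Mao's question.

\subsection{Notations and terminology}

Rings are commutative, and static (that is, discrete) outside the appendix. Divided powers are compatible with those of $p\Z_{(p)}$. We write $\gamma_\alpha(f)=\prod_i\gamma_{\alpha_i}(f_i)$ for a multi-index $\alpha$. For an ideal $\fa$ in characteristic $p$, the symbol $\fa^{[q]}$ denotes the Frobenius power. The minimal number of generators of a module $L$ over a local ring is $\gen(L)$.

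A \emph{PD-thickening} of an $\F_p$-algebra $R$ is a surjection $T\to R$ with divided powers on its kernel, where $p$ is nilpotent in $T$. If $pT=0$, then $p$-th powers of elements of the kernel vanish. We therefore have a ring map
\[ \varphi\colon R\to T,\qquad a\mapsto\tilde a^{\,p}, \]
where $\tilde a$ is any lift of $a$. We also write $\varphi$ for Frobenius and for its lifts.

An \emph{lci} is a Noetherian ring whose complete local rings are quotients of regular local rings by regular sequences.

\section{Preparations}\label{sec:prep}

This section reduces the study of PD-torsion to complete local rings and relates it to $H^0_{\crys}$.

\subsection{PD-envelopes}

By a \emph{pair} $(A,J)$ we mean a $\Z_{(p)}$-algebra $A$ with an ideal $J$ containing $p$. Its PD-envelope is $D_A(J)$. We recall the standard facts; see \cite[3.19--3.21]{BO78}.

\begin{lemma}\label{lem:env}
Let $(A,J)$ be a pair and $D=D_A(J)$.
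\begin{enumerate}
\item The $A$-algebra $D$ is generated by the divided powers of a set of generators of $J$. We have $D/p=D_{A/p}(J/pA)$ and $D[1/p]=A[1/p]$. The formation of $D$ commutes with filtered colimits.
\item If $A\to A'$ is flat, then $D_{A'}(JA')=D\otimes_AA'$.
\item For sets of variables $Y$ and $U$, we have $D_{A[Y,U]}(J,U)=D[Y]\langle U\rangle$, where $\langle U\rangle$ denotes PD-polynomials.
\item If $pA=0$, then $D=\Gamma_A(J)/(f^{[1]}-f: f\in J)$.
\item If $A$ is a Noetherian local $\F_p$-algebra and $J$ is generated by a regular sequence $f_1,\dots,f_c$, then $D$ is a free $A/(f_1^p,\dots,f_c^p)$-module with basis $\gamma_{p\alpha}(f)$, $\alpha\in\N^c$.
\end{enumerate}
\end{lemma}

Part (5) follows from (2) and (3), since the map $\F_p[U_1,\dots,U_c]\to A$, $U_i\mapsto f_i$, is flat.

\subsection{PD-torsion-free rings}

\begin{definition}
A pair $(A,J)$ is \emph{PD-flat} if $D_A(J)/p^n$ is flat over $\Z/p^n$ for all $n$.
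\end{definition}

\begin{lemma}\label{lem:flat}
Let $D=D_A(J)$, with $p$-completion $\widehat D$. The following are equivalent: \textup{(a)} the pair $(A,J)$ is PD-flat; \textup{(b)} $D[p]\subseteq\bigcap_np^nD$; \textup{(c)} $\widehat D$ is $p$-torsion-free. They imply $D[p^\infty]\subseteq pD$.
\end{lemma}

\begin{proof}
Flatness of $D/p^n$ means that $px\in p^nD$ implies $x\in p^{n-1}D$. Since $\widehat D/p^n=D/p^n$, this shows that (a) implies (c). Clearly (c) implies (b). If (b) holds and $px=p^ny$, then $x-p^{n-1}y\in D[p]$, so $x\in p^{n-1}D$. Finally, if $p^ax=0$, then $p^ax\in p^{a+1}D$, and we apply the criterion $a$ times.
\end{proof}

Let $A[U]\to A/J$ be a map of $A$-algebras. After translating the variables we may assume that it kills $U$, so its PD-envelope is $D_A(J)\langle U\rangle$. Hence adjoining variables does not affect PD-flatness. In particular the following definition, which is that of \cite[Def.~4.3]{Lau}, is independent of the presentation.

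\begin{definition}
An $\F_p$-algebra $R$ is \emph{PD-torsion-free} if $(P,J)$ is PD-flat, where $P$ is a polynomial $\Z_{(p)}$-algebra, possibly in infinitely many variables, and $R=P/J$.
\end{definition}

The next two statements are variants of \cite[\S4]{Lau}.

\begin{lemma}\label{lem:smooth}
Let $(A,J)\to(A',J')$ be a map of pairs such that $A\to A'$ and $A/J\to A'/J'$ are smooth. Then $D_A(J)/p^n\to D_{A'}(J')/p^n$ is flat.
\end{lemma}

\begin{proof}
The ring $D_{A'}(J')/p^n$ is a nil thickening of $A'/J'$, so the question is local on $\Spec A'/J'$. By \cite[17.12.2]{EGA}, there is locally an étale map $A[Y,U]\to A'$ with $J'=(J,U)A'$. Apply Lemma~\ref{lem:env}(2) and~(3).
\end{proof}

\begin{proposition}\label{prop:perm}
Let $R$ be a PD-torsion-free $\F_p$-algebra.
\begin{enumerate}
\item Every filtered colimit of smooth $R$-algebras is PD-torsion-free.
\item If $R=A/J$, where $A$ is a filtered colimit of smooth $\Z_{(p)}$-algebras, then $(A,J)$ is PD-flat.
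\end{enumerate}
\end{proposition}

\begin{proof}
Let $P\to R$ be a polynomial presentation. A smooth $R$-algebra is a quotient of some $P[X_1,\dots,X_m]$, so it is PD-torsion-free by Lemma~\ref{lem:smooth}. The presentation $\Z_{(p)}[X_a:a\in R']\to R'$ commutes with filtered colimits in $R'$. This proves (1).

For (2), write $A=\varinjlim A_i$ with $A_i$ smooth. By Lemma~\ref{lem:smooth}, the pairs defined by the surjections $P\otimes A_i\to R$ are PD-flat. Hence so is the pair defined by $P\otimes A\to R$. Since $P\otimes A$ is a polynomial $A$-algebra, $(A,J)$ is PD-flat.
\end{proof}

\subsection{Horizontal torsion}

Let $R=P/J$ with $P=\Z_{(p)}[X_\sigma]$, and let $D=D_P(J)$. The derivations $\partial_\sigma=\partial/\partial X_\sigma$ extend to commuting derivations of $D$ with $\partial_\sigma\gamma_m(f)=\gamma_{m-1}(f)\,\partial_\sigma f$. The group $H^0_{\crys}(R/\Z_p)$ consists of the elements of $\widehat D$ killed by all $\partial_\sigma$ \cite[Tag 07LG]{Stacks}.

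\begin{lemma}\label{lem:horizontal}
The ring $R$ is PD-torsion-free if and only if $H^0_{\crys}(R/\Z_p)$ is $p$-torsion-free.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem:flat}. For the converse, note that $D$ is spanned by products $g\prod_i\gamma_{m_i}(f_i)$ with $g\in P$ and $f_i\in J$. Such a product involves finitely many variables. It is killed by $\partial^\alpha$ as soon as $|\alpha|>\deg g+\sum_i m_i\deg f_i$. Thus each element of $D$ is killed by all but finitely many $\partial^\alpha$.

If $R$ is not PD-torsion-free, some $\tau\in D[p]$ has nonzero image in $\widehat D$, by Lemma~\ref{lem:flat}. Choose $\alpha$ with $|\alpha|$ maximal such that $\partial^\alpha\tau$ has nonzero image in $\widehat D$. This image is horizontal and killed by $p$.
\end{proof}

\section{Torsion in PD-envelopes}\label{sec:torsion}

The goal of this section is the following theorem. Recall that a \emph{G-ring} is a Noetherian ring with geometrically regular formal fibers. Excellent rings, and in particular complete Noetherian local rings, are G-rings.

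\begin{theorem}\label{thm:lci}
Let $R$ be an $\F_p$-algebra which is a G-ring. If $R$ is PD-torsion-free, then $R$ is lci.
\end{theorem}

\subsection{Reduction to an isolated point}

Let $k$ be a field of characteristic $p$ with Cohen ring $C$. Put $A=C[[x_1,\dots,x_n]]$ and $Q=A/p$, and let $\fm$ be the maximal ideal of $Q$. For an ideal $I\subseteq\fm$ with preimage $J\subseteq A$, put
\[ D=D_A(J),\qquad D_0=D/p=D_Q(I). \]

\begin{proposition}\label{prop:local}
Suppose that $r:=\gen(I)$ is larger than $c:=\hgt I$, and that $I_\fq$ is generated by a regular sequence for every prime $\fq$ with $I\subseteq\fq\neq\fm$. Then $D[p^\infty]\not\subseteq pD$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lci}, assuming Proposition~\ref{prop:local}]
The map from a G-ring to any of its complete local rings is regular. By Popescu's theorem \cite[Tag 07GC]{Stacks} and Proposition~\ref{prop:perm}(1), the complete local rings of a PD-torsion-free G-ring are therefore PD-torsion-free.

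If the theorem fails, we can thus choose a counterexample $R$ which is complete local, and of minimal dimension among such. By minimality, $R_\fq$ is a complete intersection for every non-maximal prime $\fq$. So $R=Q/I$ with $I$ as in Proposition~\ref{prop:local}.

The map $\Z_{(p)}\to A$ is flat, and its fibers are regular rings over perfect fields. Hence it is regular. By Popescu's theorem and Proposition~\ref{prop:perm}(2), the pair $(A,J)$ is PD-flat. Lemma~\ref{lem:flat} now contradicts Proposition~\ref{prop:local}.
\end{proof}

In the rest of this section we keep the hypotheses of Proposition~\ref{prop:local}. They imply $1\le c\le n$. We assume
\begin{equation}\label{eq:absurd}
D[p^\infty]\subseteq pD
\end{equation}
and derive a contradiction.

\subsection{The Artinian case}

\begin{proof}[Proof of Proposition~\ref{prop:local} when $c=n$]
Let $f_1,\dots,f_r$ be minimal generators of $I$, with lifts $\tilde f_i\in A$. Lemma~\ref{lem:env}(4) gives a map of $Q$-algebras
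\[ D_0\longrightarrow H:=\Gamma_k(I/\fm I)/(I/\fm I), \]
where we divide by the ideal generated by the elements of degree one. The images of the $\gamma_{p\alpha}(f)$, $\alpha\in\N^r$, form a $k$-basis of $H$.

The kernel of $D\to A[1/p]$ is $D[p^\infty]$. By \eqref{eq:absurd}, the map $D\to H$ factors through the image of $D$ in $A[1/p]$. This image contains the $A$-module
\[ L_N=\sum_{|\alpha|\le N}A\cdot\tilde f^\alpha/\alpha!\ \subseteq A[1/p]. \]
As $H$ is killed by the maximal ideal of $A$, we obtain
\begin{equation}\label{eq:lower}
\gen(L_N)\ \ge\ \#\{\alpha\in\N^r: p|\alpha|\le N\}\ \ge\ (N/pr)^r .
\end{equation}

We now bound $\gen(L_N)$ from above. Let $\nu=v_p(N!)\le N$, so that $A\subseteq L_N\subseteq p^{-\nu}A$. For $1\le j\le\nu$, the quotient
\[ (L_N\cap p^{-j}A)/(L_N\cap p^{-j+1}A)\ \subseteq\ p^{-j}A/p^{-j+1}A\cong Q \]
is an ideal $\fb_j$ of $Q$. It contains each $f_i^N$, since $p^{\nu-j}\tilde f_i^N/N!\in L_N$. Choose $a$ with $\fm^a\subseteq I$, and put $t=arN$. Then $\fb_j\supseteq I^{rN}\supseteq\fm^t$.

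The quotient $\fb_j/(x_2^t,\dots,x_n^t)$ is a submodule of a free $k[[x_1]]$-module of rank $t^{n-1}$. Hence $\gen(\fb_j)\le t^{n-1}+n-1$, and
\[ \gen(L_N)\le1+N\bigl((arN)^{n-1}+n-1\bigr)=O(N^n). \]
Comparing with \eqref{eq:lower} gives $r\le n=c$, a contradiction.
\end{proof}

\subsection{Two linear maps}

From now on, $c<n$.

\begin{construction}\label{cons:curve}
Choose a prime $\fq$ with $\dim Q/\fq=1$ which contains a minimal prime of $I$ of height $c$. Let $V$ be the normalization of $Q/\fq$. It is a discrete valuation ring, finite over $Q/\fq$; we denote its valuation by $v$ and its residue field by $k_V$. Since $I_\fq$ is generated by a regular sequence of length $c$, the $V$-module
\[ M=(I\otimes_QV)/\text{torsion} \]
is free of rank $c$.

We choose a regular sequence $f_1,\dots,f_c\in I$ whose image is a basis of $M$. This is done inductively. Given $f_1,\dots,f_i$ with $i<c$, the elements of $I$ whose image in $M\otimes_Vk_V$ lies in the span of $f_1,\dots,f_i$ form an ideal strictly smaller than $I$. By prime avoidance, we can pick $f_{i+1}\in I$ outside this ideal and outside the minimal primes of $(f_1,\dots,f_i)$.

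By Nakayama's lemma, $f_1,\dots,f_c$ generate $I_\fq$. They are linearly independent in $I/\fm I$. As $r>c$, there are a $Q$-linear map $\lambda\colon I\to k$ and an element $f_{c+1}\in I$ with
\[ \lambda(f_1)=\dots=\lambda(f_c)=0,\qquad\lambda(f_{c+1})=1 . \]
Finally, choose a sequence $g=(g_1,\dots,g_{n-1-c})$ in $\fq$ and an element $t\in\fm$ such that $(f_1,\dots,f_c,g,t)$ is a system of parameters of $Q$. Then $0<v(t)<\infty$.
\end{construction}

Below, $q=p^e$ with $e\ge1$, and $\gamma_\alpha(f)$ refers to $f_1,\dots,f_c$ only. The first map is a divided derivative with respect to $f_{c+1}$.

\begin{lemma}\label{lem:Delta}
There is a $Q$-linear map $\Delta_q\colon D_0\to D_0/\fm^{[q]}D_0$ such that, for all $\alpha\in\N^c$,
\[ \Delta_q\bigl(\gamma_\alpha(f)\gamma_j(f_{c+1})\bigr)=\begin{cases}\gamma_\alpha(f)&\text{if }j=q,\\0&\text{if }j<q.\end{cases} \]
\end{lemma}

\begin{proof}
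Let $\epsilon$ be the generator $1$ of the $Q$-module $k$. The graded algebra $\Gamma_Q(k)$ is the quotient of $Q\langle\epsilon\rangle$ by the elements $a^j\epsilon^{[j]}$ with $a\in\fm$ and $j\ge1$. Put $H=\Gamma_Q(k)/(\epsilon^{[1]})$. We have $\epsilon^{[j]}\epsilon^{[q-j]}=\binom qj\epsilon^{[q]}=0$ for $0<j<q$. Hence the component of degree $q$ of $H$ is $(Q/\fm^{[q]})\,\epsilon^{[q]}$.

The map $(\mathrm{id},\lambda)\colon I\to I\oplus k$ induces a map of $Q$-algebras
\[ \Gamma_Q(I)\to\Gamma_Q(I)\otimes_Q\Gamma_Q(k)\to D_0\otimes_QH,\qquad h^{[m]}\mapsto\sum_j\gamma_{m-j}(h)\otimes\lambda(h)^{[j]} . \]
It kills $h^{[1]}-h$, so it factors through $D_0$ by Lemma~\ref{lem:env}(4). Define $\Delta_q$ as the coefficient of $\epsilon^{[q]}$.
\end{proof}

The second map extracts a coefficient at the generic point of the curve. The essential point is that its denominator does not depend on $q$.

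\begin{lemma}\label{lem:psi}
There is $d\in Q\setminus\fq$ with $df_{c+1}\in(f_1,\dots,f_c)$ such that, for every $q$, there is a $Q$-linear map $\psi_q\colon D_0\to Q/(f_1^p,\dots,f_c^p,g)$ with
\[ \psi_q\Bigl(\prod_{i\le c}\gamma_{q-1}(f_i)\Bigr)=\pm\, d^2\prod_{i\le c}f_i^{p-1}. \]
\end{lemma}

\begin{proof}
Let $O=Q_\fq/(f_1^p,\dots,f_c^p,g)$, an Artinian local ring, and let $\fa=\ker(Q\to O)$. By Lemma~\ref{lem:env}(2) and~(5),
\[ E:=(D_0)_\fq/(g)=\bigoplus_{\alpha\in\N^c}O\,\gamma_{p\alpha}(f). \]
Choose generators $h_1,\dots,h_r$ of $I$ and write $h_j=\sum_{i\le c}\beta_{ji}f_i$ with $\beta_{ji}\in Q_\fq$. Since $f_1,\dots,f_c$ is a basis of $M$, the residue of each $\beta_{ji}$ lies in $V$. As $\fq O$ is nilpotent, the image of $\beta_{ji}$ in $O$ is integral over $Q$. The $Q$-subalgebra $O^\circ\subseteq O$ generated by these images is therefore finite over $Q$.

The submodule $E^\circ=\bigoplus_\alpha O^\circ\gamma_{p\alpha}(f)$ is a subring of $E$. It contains all $\gamma_\alpha(f)$, and hence all $\gamma_m(h_j)=\sum_{|\alpha|=m}\beta_j^\alpha\gamma_\alpha(f)$. So it contains the image of $D_0$.

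Since $O=(Q/\fa)_\fq$, we can choose $d\notin\fq$ with
\[ d\,O^\circ\subseteq Q/\fa,\qquad d\,\fa\subseteq(f_1^p,\dots,f_c^p,g),\qquad df_{c+1}\in(f_1,\dots,f_c). \]
Let $\psi_q$ be the composite
\[ D_0\to E^\circ\to O^\circ\xrightarrow{\ d\ }Q/\fa\xrightarrow{\ d\ }Q/(f_1^p,\dots,f_c^p,g), \]
where the second arrow takes the coefficient of $\prod_i\gamma_{q-p}(f_i)$. The formula follows from $\gamma_{q-1}(f_i)=-f_i^{p-1}\gamma_{q-p}(f_i)$.
\end{proof}

\subsection{The case of positive dimension}

\begin{proof}[Proof of Proposition~\ref{prop:local} when $c<n$]
Choose a lift $\varphi\colon A\to A$ of Frobenius. It is flat, because it is flat modulo $p$ by Kunz's theorem. Let $A'$ be the ring $A$ viewed as an $A$-algebra through $\varphi^e$, so that $Q':=A'/p=Q^{1/q}$. Put $D'=D_{A'}(JA')=D\otimes_AA'$. Then $D'/p=D_0\otimes_QQ'$. By flatness and \eqref{eq:absurd}, we have $D'[p^\infty]\subseteq pD'$.

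\smallskip
\emph{Step 1: a torsion element.} Write $df_{c+1}+\sum_{i\le c}b_if_i=0$ in $Q$. Choose lifts $u_i\in A'$ of $f_i^{1/q}$ for $i\le c+1$, lifts $a_i\in A'$ of $b_i^{1/q}$ for $i\le c$, and a lift $a_{c+1}$ of $d^{1/q}$. Then $F_i:=u_i^q\in JA'$ lifts $f_i$, and
\[ w:=\sum_{i\le c+1}a_iu_i\ \in\ pA',\qquad w^q=a_{c+1}^qF_{c+1}+\sum_{i\le c}h_iu_i \]
for some $h_i\in A'$. For $i\le c$, put $y_i=u_i^{q-1}\gamma_{q-1}(F_i)\in D'$. We have
\[ u_iy_i=q\,\gamma_q(F_i),\qquad F_{c+1}\gamma_{q-1}(F_{c+1})=q\,\gamma_q(F_{c+1}). \]
Therefore $w^q\,\gamma_{q-1}(F_{c+1})\prod_{i\le c}y_i=qz$, where
\[ z=a_{c+1}^q\,\gamma_q(F_{c+1})\prod_{i\le c}y_i+\gamma_{q-1}(F_{c+1})\sum_{i\le c}h_i\,\gamma_q(F_i)\prod_{l\le c,\ l\ne i}y_l . \]
Since $w^q\in p^qA'$ and $q\ge e+1$, we get $qz\in qpD'$. So $z$ is congruent modulo $p$ to an element killed by $q$. Hence $z\in pD'$.

\smallskip
\emph{Step 2: detection.} Apply $\Delta_q\otimes_QQ'$ to the equation $z=0$ in $D_0\otimes_QQ'$. By Lemma~\ref{lem:Delta}, only the first term of $z$ contributes, and we obtain
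\[ d\prod_{i\le c}f_i^{1-1/q}\gamma_{q-1}(f_i)\ \in\ \fm^{[q]}(D_0\otimes_QQ'). \]
Applying $\psi_q\otimes_QQ'$ gives
\[ d^3\prod_{i\le c}f_i^{p-1/q}\ \in\ (f_1^p,\dots,f_c^p,g)\,Q'+\fm^{[q]}Q' . \]
Fix a power $q_0$ of $p$ with $\fm^{[q_0]}\subseteq(f_1,\dots,f_c,g,t)$, and take $q\ge pq_0$. The right-hand side is then contained in $(f_1^p,\dots,f_c^p,g,t^{q/q_0})Q'$.

The elements $\xi_i=f_i^{1/q}$, together with $g$ and $t^{q/q_0}$, form a system of parameters of the regular local ring $Q'$. They are thus a regular sequence, so
\[ (\xi_1^{pq},\dots,\xi_c^{pq},g,t^{q/q_0}):\prod_i\xi_i^{pq-1}=(\xi_1,\dots,\xi_c,g,t^{q/q_0}). \]
Hence $d^3\in(\xi_1,\dots,\xi_c,g,t^{q/q_0})Q'$. Taking $q$-th powers, we find $d^{3q}\in\fq+t^{q^2/q_0}Q$. In $V$ this gives
\[ 3\,v(d)\ \ge\ (q/q_0)\,v(t). \]
Here $d\notin\fq$, $q_0$ and $t$ do not depend on $q$, and $v(t)>0$. This is absurd for large $q$.
\end{proof}

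This completes the proof of Theorem~\ref{thm:lci}.

\begin{remark}
The hypothesis on formal fibers is used only in the passage to complete local rings. We do not know whether Theorem~\ref{thm:lci} holds for all Noetherian $\F_p$-algebras.
\end{remark}

\section{The Dieudonné functor over Noetherian rings}\label{sec:dieudonne}

In this section we translate Theorem~\ref{thm:lci} into a statement on $p$-divisible groups. We then decide when admissible filtrations exist.

\subsection{Recollections}

We follow \cite[\S3]{Lau}. A \emph{Dieudonné crystal} over $R$ is a finite locally free crystal $\cM$ on the big crystalline site of $R$ over $\Z_p$, with maps $F\colon\varphi^*\cM\to\cM$ and $V\colon\cM\to\varphi^*\cM$ such that $FV=p$ and $VF=p$.

Let $T\to R'$ be a PD-thickening of an $R$-algebra with $pT=0$. Then $(\varphi^*\cM)_T=\cM_R\otimes_{R,\varphi}T$. An \emph{admissible filtration} is a direct summand $\Fil\subseteq\cM_R$ such that
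\[ \Fil\otimes_{R,\varphi}T=\ker\bigl(F\colon(\varphi^*\cM)_T\to\cM_T\bigr) \]
for all such $T$. The Hodge filtration of a $p$-divisible group is admissible \cite[Prop.~4.3.10]{BBM}. We use the following two results.

\begin{theorem}\label{thm:known}
Let $R$ be an lci $\F_p$-algebra.
\begin{enumerate}
\item \textup{(de Jong--Messing \cite{dJM}; see also \cite[Prop.~4.6]{Lau})} If $R$ is excellent, then $R$ is PD-torsion-free and $\DD_R$ is fully faithful.
\item \textup{(Lau \cite[Cor.~1.8, Lem.~3.2]{Lau})} If $R$ is $F$-finite, then $\BT(R)\to\DF(R)$ is an anti-equivalence, and $\DF(R)\to\DC(R)$ is fully faithful.
\end{enumerate}
\end{theorem}

Recall also that $F$-finite Noetherian rings are excellent, by a theorem of Kunz.

\subsection{Fullness}

Let $G$ be the supersingular $p$-divisible group over $\F_p$ whose Dieudonné module is $\Z_p^2$ with
\[ F=V=\Pi:=\begin{pmatrix}0&p\\1&0\end{pmatrix}. \]

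\begin{lemma}\label{lem:notfull}
Let $R$ be a Noetherian $\F_p$-algebra, and let $\tau\in H^0_{\crys}(R/\Z_p)$ be nonzero with $p\tau=0$. Then $u=\tau\Pi$ is an endomorphism of $\DD_R(G_R)$ which preserves the Hodge filtration and is not induced by an endomorphism of $G_R$.
\end{lemma}

\begin{proof}
The crystal $\DD_R(G_R)$ is $\cO^2$, with $F$ and $V$ given by $\Pi$. As $\Pi^2=p$, we have
\[ uF=Vu=p\tau=0,\qquad F\circ\varphi^*u=\varphi^*u\circ V=p\,\varphi(\tau)=0 . \]
So $u$ is an endomorphism of the Dieudonné crystal. It is nonzero, because $\tau$ is one of its entries. It kills the Hodge filtration, which is the image of $\Pi$ in $R^2$.

Suppose that $u=\DD_R(h)$. At every geometric point, $u$ is a torsion endomorphism of a free module over the Witt vectors, and so it vanishes. By Dieudonné theory over perfect fields, $h$ vanishes at every geometric point, and hence over $R_{\mathrm{red}}$. The nilradical of $R$ is nilpotent, so $h=0$ by rigidity \cite[Lem.~1.1.3]{Katz}. This contradicts $u\neq0$.
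\end{proof}

\begin{theorem}\label{thm:ff}
The conditions of Theorem~\ref{thm:A} are equivalent.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:known}, (1) implies (2) and (5), and also (6) if $R$ is $F$-finite. By Lemma~\ref{lem:notfull}, each of (5) and (6) implies (3). By Lemma~\ref{lem:horizontal}, (3) is equivalent to (2), and (2) implies (1) by Theorem~\ref{thm:lci}.

It remains to treat (4). The complex $R\Gamma_{\crys}(R/\Z_p)$ is computed by the Čech--Alexander complex, whose terms are completed PD-envelopes of polynomial presentations of $R$ \cite[Tag 07JN]{Stacks}. Its termwise reduction modulo $p$ computes $R\Gamma_{\crys}(R/\F_p)$. So (2) implies (4). Conversely, (4) implies (3), because the cohomology of the source in degree $-1$ is $H^0_{\crys}(R/\Z_p)[p]$.
\end{proof}

\subsection{Admissible filtrations over reduced rings}

\begin{lemma}\label{lem:H0}
If $R$ is a reduced lci $\F_p$-algebra, then $\varphi\colon R\to H^0_{\crys}(R/\F_p)$ is bijective.
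\end{lemma}

\begin{proof}
By \cite[Thm.~1.2]{Avr}, the cotangent complex $L=L_{R/\F_p}$ has Tor-amplitude in homological degrees $[0,1]$. That is, $R$ is quasisyntomic. By the comparison theorem of \cite[\S4.4]{Mao}, the complex $R\Gamma_{\crys}(R/\F_p)$ is then the derived de Rham cohomology of $R$ over $\F_p$. The latter carries the exhaustive conjugate filtration, with graded pieces $\bigwedge^iL[-i]$, and its piece of index zero is $R$, mapping by $\varphi$ \cite[Prop.~3.5]{Bha12}.

The complex $\bigwedge^iL$ has Tor-amplitude in $[0,i]$. Let $K$ be the total ring of fractions of $R$. The inclusion $R\subseteq K$ therefore induces an injection
\[ \pi_i\bigl(\textstyle\bigwedge^iL\bigr)\hookrightarrow\pi_i\bigl(\bigwedge^iL\otimes_RK\bigr). \]
As $K$ is a product of fields and $\F_p$ is perfect, $L\otimes_RK=\Omega^1_{K/\F_p}$. So the target vanishes for $i\ge1$. Hence the graded pieces with $i\ge1$ lie in cohomological degrees $\ge1$, and the lemma follows.
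\end{proof}

\begin{proposition}\label{prop:adm}
Over a reduced lci $\F_p$-algebra $R$, every Dieudonné crystal has a unique admissible filtration.
\end{proposition}

\begin{proof}
Uniqueness holds because Frobenius is injective on $R$. The question is therefore local, and we may assume that $\cM_R$ is free.

Let $T$ be a PD-thickening of an $R$-algebra with $pT=0$. At each residue field of $T$, the ranks of $F$ and $V$ add up to the rank of $\cM$. Indeed, this can be checked on the Witt vectors of an algebraic closure, where $FV=p$. Since $FV=0$ and $VF=0$ on $T$, it follows that $\mathcal K_T:=\ker F=\operatorname{im}V$ is a direct summand of $\cM_R\otimes_{R,\varphi}T$, and that its formation commutes with base change.

After localizing $R$, we can choose a basis of $\cM_R$, partitioned into two subsets, such that $\mathcal K_R$ projects isomorphically onto the span of the first subset. By Nakayama's lemma, the same holds for all $\mathcal K_T$. So $\mathcal K$ is the graph of a matrix with entries in $H^0_{\crys}(R/\F_p)$. By Lemma~\ref{lem:H0}, this matrix is $\varphi(a)$ for a matrix $a$ over $R$. The graph of $a$ is an admissible filtration.
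\end{proof}

\subsection{Non-reduced rings}

\begin{proposition}\label{prop:nonadm}
Let $R$ be an excellent lci $\F_p$-algebra which is not reduced. Then some Dieudonné crystal of rank two over $R$ has no admissible filtration.
\end{proposition}

\begin{proof}
Write $R=P/J$ with $P=\Z_{(p)}[X_\sigma]$. Put $P_0=P/p$, $I=J/pP$, $D=D_P(J)$ and $D_0=D/p$. Let $\varphi$ be the endomorphism of $D$ induced by $X_\sigma\mapsto X_\sigma^p$. We first construct $z\in D$ such that
\begin{equation}\label{eq:z}
\partial_\sigma z\in pD\ \text{ for all }\sigma,\qquad\varphi(z)\in p^2D,\qquad\bar z\notin\varphi(R),
\end{equation}
where $\bar z$ is the image of $z$ in $D_0$.

\smallskip
\emph{Step 1: a singular generic point.} The ring $R$ has no embedded primes. So there is a prime $\fp\subseteq P_0$, minimal over $I$, such that $R_\fp$ is not a field. Let $K$ be its residue field. Write $R_\fp=Q/I'$, where $Q$ is a power series ring over $K$ with maximal ideal $\fn$ and $0\ne I'\subseteq\fn^2$. Lift $P_0\to R_\fp$ to a map $\rho\colon P_0\to Q$.

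By the transitivity sequences, the spaces $\ker(I\otimes K\to\Omega^1_{P_0/\F_p}\otimes K)$ and $I'/\fn I'$ both compute $\pi_1(L_{R/\F_p}\otimes^{\LL}K)$, and $\rho$ identifies them. Hence there is $f\in I$ such that $\partial_\sigma f\in\fp$ for all $\sigma$ and $\rho(f)\notin\fn I'$. Thus $\rho(f)$ is the first member of a regular sequence $f'$ generating $I'$, and $\rho$ induces a map
\[ (D_0)_\fp\longrightarrow E:=D_Q(I')=\bigoplus_\alpha(Q/I'^{[p]})\,\gamma_{p\alpha}(f'). \]
Choose $s\in P_0$ with $(I:s)=\fp$. Then $\rho(s)\notin I'$. Since Frobenius is faithfully flat on $Q$, we have $\rho(s)^p\notin I'^{[p]}$.

\smallskip
\emph{Step 2: construction of $z$.} Suppose that $f$ involves $n$ variables. Choose $a\ge1$ with $p^a>n(p-1)$, and put $N=3p^a$ and $m=s^p\gamma_N(f)\in D_0$. The image of $m$ in $E$ is nonzero.

In Faà di Bruno's formula for $\partial_\sigma^p\gamma_N(f)$, all coefficients except the first and the last are divisible by $p$, and $\partial_\sigma^pf=0$. Hence
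\[ \partial_\sigma^pm=(s\,\partial_\sigma f)^p\,\gamma_{N-p}(f)=0, \]
because $s\,\partial_\sigma f\in I$. It follows that $\partial^\alpha m\neq0$ for only finitely many $\alpha$, all of which satisfy $|\alpha|\le n(p-1)$.

Choose $\alpha$ with $|\alpha|$ maximal such that $\partial^\alpha m\ne0$ in $(D_0)_\fp$. Choose $t\in P_0\setminus\fp$ which kills all $\partial_\sigma\partial^\alpha m$, and put $\bar z=t^p\partial^\alpha m$. Then $\bar z$ is horizontal and nonzero in $(D_0)_\fp$. It lifts to an element
\[ z=\sum_{2p^a<j\le3p^a}c_j\,\gamma_j(\tilde f)\in D, \]
where $c_j\in P$ and $\tilde f\in J$ lifts $f$.

We have $\varphi(\tilde f)\in pD$, so $\varphi(\gamma_j(\tilde f))\in(p^j/j!)D$. In our range, $v_p(p^j/j!)\ge2$. For odd $p$ this holds because $j\ge2$, and for $p=2$ because $j$ is not a power of $2$. Thus $\varphi(z)\in p^2D$.

Suppose that $\bar z=\varphi(b)$ with $b\in R$. In $E$, the element $\varphi(b)$ lies in the summand of index $0$, while $\bar z$ lies in the sum of the other summands. So both vanish in $E$. By faithful flatness of Frobenius on $Q$, we get $b=0$ in $R_\fp$. Then $\bar z=\varphi(b)=0$ in $(D_0)_\fp$, a contradiction. This proves \eqref{eq:z}.

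\smallskip
\emph{Step 3: the crystal.} The ring $\widehat D$ is $p$-torsion-free by Theorem~\ref{thm:known}(1). Equip $\widehat D[1/p]^2$ with the connection for which the standard basis $\epsilon_1,\epsilon_2$ is horizontal, and with $F=\operatorname{diag}(1,p)$ and $V=\operatorname{diag}(p,1)$. Let $M$ be the $\widehat D$-submodule with basis
\[ e_1=\epsilon_1,\qquad e_2=\epsilon_2+(z/p)\,\epsilon_1 . \]
It is stable under the connection, by \eqref{eq:z}. The connection on $M$ is integrable. It is topologically quasi-nilpotent, since each element of $D$ is killed by almost all $\partial^\alpha$. So $M$ defines a crystal \cite[Tag 07JH]{Stacks}.

Put $w=\varphi(z)/p-z\in\widehat D$. In the basis $e_1,e_2$ we have
\[ F=\begin{pmatrix}1&w\\0&p\end{pmatrix},\qquad V=\begin{pmatrix}p&-w\\0&1\end{pmatrix}. \]
Thus $M$ defines a Dieudonné crystal. Since $w\equiv-z \pmod p$, the kernel of $F$ on $D_0$ is generated by $\varphi^*e_2+\bar z\,\varphi^*e_1$. An admissible filtration would therefore be generated by an element $e_2+be_1$ with $b\in R$ and $\varphi(b)=\bar z$. This contradicts \eqref{eq:z}.
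\end{proof}

\begin{theorem}\label{thm:equiv}
Let $R$ be an $F$-finite Noetherian $\F_p$-algebra. Then $\DD_R$ is an anti-equivalence if and only if $R$ is a reduced lci. The condition is necessary for every excellent $\F_p$-algebra.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:known}(2) and Proposition~\ref{prop:adm}. Conversely, if $\DD_R$ is an anti-equivalence, then $R$ is lci by Theorem~\ref{thm:ff}. Every Dieudonné crystal then has an admissible filtration, so $R$ is reduced by Proposition~\ref{prop:nonadm}.
\end{proof}

\section{Failure of faithfulness}\label{sec:unfaithful}

In this section we construct semiperfect rings whose universal PD-thickenings are their truncated Witt rings.

\subsection{Two finite algebras}

The first lemma is based on Koblitz's example \cite[\S3]{BO78}.

\begin{lemma}\label{lem:koblitz}
There are a finite $\F_p$-algebra $\Lambda$ and an injective map $\F_p[b]/(b^p)\to\Lambda$ with the following property. For every $\Lambda$-algebra $R'$ and every PD-thickening $T\to R'$ with $pT=0$, we have $\varphi(b)=0$ in $T$.
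\end{lemma}

\begin{proof}
Consider the polynomial
\[ e(Y_1,\dots,Y_m)=\frac{(\sum_l Y_l)^p-\sum_l Y_l^p}{p!}, \]
which has coefficients in $\Z_{(p)}$. In a PD-ideal we have $\gamma_p(\sum Y_l)=\sum\gamma_p(Y_l)+e(Y)$. Let
\[ \Lambda_0=\F_p[x_l,x_l':1\le l\le3]/(x_l^p,\ x_l'^{\,p},\ y_1+y_2+y_3),\qquad y_l=x_lx_l', \]
and put $\kappa=e(y_1,y_2,y_3)\in\Lambda_0$.

We claim that $\kappa\ne0$. Grade $\Lambda_0$ by $\Z^3$, giving $x_l$ and $x_l'$ the $l$-th basis vector and its negative as degrees. The part of degree zero is $\F_p[y_2,y_3]/(y_2^p,y_3^p)$. There,
\[ \kappa=e(y_1,y_2+y_3)+e(y_2,y_3)=e(y_2,y_3)\neq0, \]
because $e(y_1,-y_1)$ is a multiple of $y_1^p=0$.

Let $T$ be a PD-thickening of a $\Lambda_0$-algebra with $pT=0$. The elements $\varphi(x_l)$ and $\varphi(x_l')$ lie in the PD-ideal of $T$. Hence $Y_l:=\varphi(y_l)$ satisfies $\gamma_p(Y_l)=\varphi(x_l)^p\gamma_p(\varphi(x_l'))=0$. Since $Y_1+Y_2+Y_3=0$, we get $\varphi(\kappa)=e(Y_1,Y_2,Y_3)=0$.

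Now let $\Lambda=\Lambda_0^{\otimes(p-1)}$, and let $b$ be the sum of the $p-1$ copies of $\kappa$. Then $b^p=0$, and $\varphi(b)=0$ in every $T$ as in the statement. For the usual gradings of the factors, the component of $b^{p-1}$ of multidegree $(2p,\dots,2p)$ is $(p-1)!\,\kappa^{\otimes(p-1)}$. So $b^{p-1}\neq0$.
\end{proof}

Let $W_n$ be the group scheme of Witt vectors of length $n$ over $\F_p$, and let $G_n\subseteq W_n$ be the kernel of $F^n$. Its coordinate ring is
\[ \cO(G_n)=\F_p[a_0,\dots,a_{n-1}]/(a_0^{p^n},\dots,a_{n-1}^{p^n}). \]
Put $X=(\alpha_{p^n})^n$, and consider the morphisms
\[ \sigma_N\colon X^N\to G_n,\qquad(b_{l,i})_{l\le N,\,i\le n}\mapsto\sum_{l=1}^N[b_{l,1}\cdots b_{l,n}], \]
where the brackets denote Teichmüller representatives.

\begin{lemma}\label{lem:generation}
For large $N$, the map $\sigma_N^*\colon\cO(G_n)\to\cO(X^N)$ is injective.
\end{lemma}

\begin{proof}
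The schematic images of the $\sigma_N$ form an increasing chain in the finite scheme $G_n$. They stabilize at a closed subscheme $H$. Schematic images commute with products over a field, and the sum of two copies of $\sigma_N$ is $\sigma_{2N}$. So $H$ is stable under addition. As $G_n$ is killed by $p^n$, it follows that $H$ is a subgroup scheme. The product map $X\to\alpha_{p^n}$ is injective on coordinate rings, so $H$ contains the image of the Teichmüller map $\alpha_{p^n}\to G_n$.

Suppose that $H\ne G_n$. Then the unipotent group $G_n/H$ has a nonzero homomorphism to $\mathbb G_a$. Let $\chi\colon G_n\to\mathbb G_a$ be the composite. The Verschiebung of $\mathbb G_a$ is zero, so $\chi\circ V=0$. Every point of $G_n$ has the form $[a_0]+V(a')$, where $a_0$ is a point of $\alpha_{p^n}$ and $a'$ is a point of $G_n$. Hence $\chi=0$, a contradiction.
\end{proof}

\subsection{The ring}

The rings $\F_p[b]/(b^p)$ and $\cO(G_n)$ are Artinian Gorenstein rings, and hence self-injective. The injections in Lemmas~\ref{lem:koblitz} and~\ref{lem:generation} therefore split as maps of modules. For each $n$, fix $N=N(n)$ as in Lemma~\ref{lem:generation}.

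\begin{construction}\label{cons:R}
Let $R_0$ be an $\F_p$-algebra. Given $R_i$, let $R_{i+1}$ be the tensor product over $R_i$ of the following algebras:
\begin{itemize}
\item $R_i[Z]/(Z^p-a)$, for each $a\in R_i$;
\item $R_i\otimes_{\F_p[b]/(b^p)}\Lambda$, for each point of $\alpha_p(R_i)$;
\item $R_i\otimes_{\cO(G_n)}\cO(X^{N(n)})$, for each $n\ge 1$ and each point of $G_n(R_i)$.
\end{itemize}
Each of them contains $R_i$ as a direct summand, so $R_i\to R_{i+1}$ is universally injective. Put $R=\varinjlim R_i$. The map $R_0\to R$ is universally injective, and $R$ has the following properties:
\begin{enumerate}
\item[(a)] the ring $R$ is semiperfect;
\item[(b)] each $b\in R$ with $b^p=0$ is the image of the element $b\in\Lambda$ under some map $\Lambda\to R$;
\item[(c)] each element of $G_n(R)$ is a sum of elements $[b_1\cdots b_n]$ with $b_i\in R$ and $b_i^{p^n}=0$.
\end{enumerate}
\end{construction}

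\begin{theorem}\label{thm:unfaithful}
Let $R$ be as in Construction~\ref{cons:R}.
\begin{enumerate}
\item Let $T\to R'$ be a PD-thickening of an $R$-algebra with $p^nT=0$. There is a unique ring map $W_n(R)\to T$ lifting $R\to R'$, and it preserves divided powers. In particular, $A_{\crys}(R)=W(R)$.
\item The functor $\DD_R$ annihilates $\Hom_R(\Q_p/\Z_p,\mu_{p^\infty})$. This group is nonzero if $R_0$ is not reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We use Fontaine's map. If $x$ lies in the PD-ideal of $T$, then $x^{p^j}\in p^jT$. So the $n$-th ghost component defines a ring map
\[ \theta\colon W_n(R)\to W_n(R')\to T,\qquad(a_0,\dots,a_{n-1})\mapsto\sum_{i<n}p^i\,\tilde a_i^{\,p^{n-i}} . \]
Let $b\in R$ satisfy $b^{p^n}=0$. By (b), Lemma~\ref{lem:koblitz} applies to $b^{p^{n-1}}$ and the PD-thickening $T/p\to R'$. It shows that $\theta([b])=\tilde b^{\,p^n}\in pT$. For $n$ such elements $b_1,\dots,b_n$, we get
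\[ \theta([b_1\cdots b_n])\in p^nT=0 . \]
By (c), the map $\theta$ kills $G_n(R)$.

By (a), the map $F^n\colon W_n(R)\to W_n(R)$ is surjective, and its kernel is $G_n(R)$. Hence $\theta=\rho\circ F^n$ for a ring map $\rho\colon W_n(R)\to T$, and $\rho$ lifts $R\to R'$. The kernel of $W_n(R)\to R$ is $pW_n(R)$, so $\rho$ preserves divided powers.

For uniqueness, note that the elements $[a]^{p^n}$ generate the ring $W_n(R)$. Any lift must send $[a]^{p^n}$ to $\tilde a^{\,p^n}$, which is independent of the choice of $\tilde a$.

(2) The Dieudonné crystals of $\Q_p/\Z_p$ and $\mu_{p^\infty}$ are free of rank one over $\F_p$; fix bases. Let $S$ be an $\F_p$-algebra and let
\[ x\in\Hom_S(\Q_p/\Z_p,\mu_{p^\infty})=T_p\mu_{p^\infty}(S). \]
The value of $\DD_S(x)$ on the PD-thickening $W_n(S)\to S$ is an element of $W_n(S)$, which is additive in $x$ and natural in $S$. This defines a homomorphism of group schemes $T_p\mu_{p^\infty}\to W_n$. Its source $\Spec\F_p[\Q_p/\Z_p]$ is diagonalizable and its target is unipotent, so it is zero.

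Thus $\DD_R(x)$ vanishes on every $W_n(R)$. By (1), every affine object of the big crystalline site of $R$ receives a PD-map from some $W_n(R)$. Hence $\DD_R(x)=0$.

If $R_0$ is not reduced, there is $\epsilon\in R$ with $\epsilon\ne0$ and $\epsilon^p=0$. By (a), the element $1+\epsilon\in\mu_p(R)$ has a compatible system of $p$-power roots. This system is a nontrivial element of $T_p\mu_{p^\infty}(R)$.
\end{proof}

\begin{remark}
The group $\Hom_R(\Q_p/\Z_p,\mu_{p^\infty})$ is torsion-free, so $\DD_R$ is not faithful even up to isogeny. Moreover, $R$ is $F$-finite, being semiperfect. Over a semiperfect ring, a map of divided Dieudonné crystals is determined by the underlying map of $A_{\crys}(R)$-modules. So the functor of \cite[Thm.~1.3]{Lau} is not faithful over $R$ either, and the nilpotence hypothesis in that theorem cannot be omitted.
\end{remark}

\appendix

\section{A quasiregular pair with non-static envelope}

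In this appendix we use the terminology of \cite{Mao}. An ideal $I$ of a ring $A$ is \emph{quasiregular} if $L_{(A/I)/A}[-1]$ is a flat $A/I$-module. If $A$ is an $\F_p$-algebra, then by \cite[\S3.4]{Mao} the animated PD-envelope of $(A,I)$ has an exhaustive conjugate filtration by modules over the derived Frobenius twist $\varphi_A^*(A/I)$. Its graded pieces are
\[ \varphi_A^*\bigl(\Gamma^i_{A/I}(L_{(A/I)/A}[-1])\bigr),\qquad i\ge0 . \]

The ring $B$ below is a variant of Gabber's imperfect ring with trivial cotangent complex \cite{BhaNote}.

\begin{proposition}\label{prop:mao}
There is an $\F_p$-algebra $A$ with a quasiregular ideal $I$ such that the animated PD-envelope of $(A,I)$ has nonzero $\pi_1$.
\end{proposition}

\begin{proof}
Let $k=\F_p$ and $B_i=k[x_{i,1},\dots,x_{i,2^i}]/(x_{i,1}^p,\dots,x_{i,2^i}^p)$. Let $B=\varinjlim B_i$, along the injections $x_{i,j}\mapsto x_{i+1,2j-1}x_{i+1,2j}$. The maximal ideal $\fn$ of $B$ is nonzero, and $\fn^{[p]}=0$.

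Give $x_{i,j}$ the degree $2^{-i}$, so that the transition maps are homogeneous. The group $\Tor_m^{B_i}(k,k)$ lies in degrees between $m2^{-i}$ and $pm2^{-i}$. For $m>0$, every class therefore dies in the colimit. Hence $k\otimes^{\LL}_Bk\simeq k$. It follows that $\fn\otimes_B^{\LL}k\simeq0$ and $L_{k/B}\simeq0$.

Let $A=B[t]/(t\fn)$ and $I=(\fn,t)$. The exact sequence $0\to\fn\to A\to k[t]\to0$ shows that $A\otimes_B^{\LL}k\simeq k[t]$. So $L_{k[t]/A}\simeq0$, and $L_{k/A}\simeq L_{k/k[t]}\simeq k[1]$. Thus $I$ is quasiregular.

We have $A/I\simeq(A\otimes_B^{\LL}k)/^{\LL}t$. The composite of $B\to A$ with the Frobenius of $A$ factors through $k$, so
\[ \varphi_A^*(A/I)\simeq\bigl(A\otimes_k(k\otimes_B^{\LL}k)\bigr)/^{\LL}t^p\simeq A/^{\LL}t^p . \]
The first homotopy group of this ring is the annihilator of $t^p$ in $A$, which is $\fn\neq0$. The graded pieces of the conjugate filtration are free of rank one over $\varphi_A^*(A/I)$, so the filtration splits. The animated PD-envelope therefore contains $\varphi_A^*(A/I)$ as a direct summand.
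\end{proof}

\end{document}
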